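# Gelation and large time behavior in a critical Coagulation-Fragmentation model of arbitrary mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Coagulation-Fragmentation model with multiplicative coagulation and constant fragmentation kernels, for continuous and discrete sizes, at and beyond its critical mass $m=1$. For every initial datum of finite mass $m>1$, the second moment blows up exactly like $(T-t)^{-3}$, and the blow-up profile is the stationary solution of mass one. The solution has a unique admissible continuation past $T$. This continuation is the limit of the underlying particle system, whose macroscopic clusters we also identify. Finally, we prove the prediction of Ben-Naim and Krapivsky that $N$ monomers in equilibrium form on average of order $N^{2/(2m+1)}$ clusters, and we solve their finite-size scaling problem. The critical window has width $N^{-1/4}$, and inside it the mean number of clusters is $N^{3/4}$ times an explicit crossover function.

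## 1. Introduction

With coagulation kernel $s\hat s$ and fragmentation kernel $1$, the Coagulation-Fragmentation equation for the density $\rho(s,t)$ of clusters of size $s>0$ is

$$
\partial_t\rho(s)=\frac12\int_0^s y(s-y)\rho(y)\rho(s-y)\,dy-m_1s\rho(s)-\frac s2\rho(s)+\int_s^\infty\rho(y)\,dy. \tag{1.1}
$$

Here $m_\alpha(t)=\int s^\alpha\rho(s,t)\,ds$. In the discrete model, $s\in\mathbb N$ and

$$
\partial_t\rho(s)=\frac12\sum_{y<s} y(s-y)\rho(y)\rho(s-y)-m_1s\rho(s)-\frac{s-1}2\rho(s)+\sum_{y>s}\rho(y). \tag{1.2}
$$

Vigil and Ziff [18] predicted that gelation, the loss of mass to infinite clusters, occurs exactly when $m=m_1(0)>1$. Global mass-conserving solutions of (1.1) were constructed by Laurençot [8] for $m<1/(4\log2)$ and by Tran and Van [15] for $m<1/2$. Van [17] recently reached $m\le1$ for data with finite zeroth and second moments. Jang and Tran [6] treated (1.2) for $m<1/2$. At $m=1$, Mitake, Tran and Van [12] classified the stationary solutions and gave conditions for convergence to them.

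For $m>1$, mass is conserved for a short time if $m_2(0)<\infty$ [16], but not forever [1, 15]. Beyond this, we know only of the heuristic and numerical study of the discrete model by Ben-Naim and Krapivsky [3]. They predicted that a system of $N$ monomers settles into a "non-thermodynamic" state with about $N^{2/(2m+1)}$ clusters, and that $m_2$ diverges like $(T-t)^{-1}$ at the gelation time $T$. They left open the distribution of the macroscopic clusters and the finite-size scaling near $m=1$.

We prove the first prediction, show that the exponent in the second is $3$ rather than $1$, and answer both questions.

### 1.1. Bernstein transform and the particle system

For $h\ge0$, put

$$
\sigma_h(x)=\frac2h\sinh\frac{hx}2,\qquad c_h=\frac{\sigma_h'}{\sigma_h},\qquad\text{with }\sigma_0(x)=x,\quad c_0(x)=\frac1x.
$$

Let $\chi=0$ and $\mathcal S=[0,\infty]$ in the continuous model. Let $\chi=1$ and $\mathcal S=\mathbb N\cup\{\infty\}$ in the discrete one. We write $\sigma=\sigma_\chi$, $c=c_\chi$, and

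$$
v=m+\frac12,\qquad \gamma=\frac1v=\frac2{2m+1}.
$$

A state is a measure $\mu_t$ of total mass $m$ on the compact space $\mathcal S$. Its restriction to $(0,\infty)$ is $s\rho_t(ds)$, and $g(t)=\mu_t(\{\infty\})$ is the mass of the gel. The moments $m_\alpha$ always refer to $\rho_t$. Following [11, 15], we use the Bernstein transform

$$
F(x,t)=\int_{\mathcal S}\frac{1-e^{-sx}}s\,\mu_t(ds),\qquad F_0=F(\cdot,0).
$$

**Definition 1.1.** A weakly continuous curve $(\mu_t)_{t\ge0}$ of measures of mass $m$ is an *admissible solution* if there is a locally integrable $q\ge0$ such that, for every $x>0$ and in time-integrated form,

$$
\partial_tF+\frac12(\partial_xF-m)(\partial_xF-m-1)+c(x)F-m=\frac12q(t). \tag{1.3}
$$

For $\chi=0$ and $q=0$, this is the Hamilton-Jacobi equation of [12, 15]. Letting $x\to0$ gives $q=g(g-1)$ a.e. The sign condition on $q$ therefore says that

$$
g(t)\in\{0\}\cup[1,\infty)\quad\text{for a.e. }t. \tag{1.4}
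$$

A *configuration* is a finite family $p=(p_1\ge p_2\ge\cdots)$ of positive numbers, called blocks, regarded as an element of $\ell^2$. Its mass is $\sum p_i$. In the *particle system of mesh $h$*, each pair of blocks merges at rate $p_ip_j$, and blocks split as follows.

- If $h=0$, a block $p_i$ is cut at rate $p_i/2$ at a uniform point.
- If $h>0$, all blocks lie in $h\mathbb N$, and each of the $p_i/h-1$ interior lattice points of a block is cut at rate $h/2$.

We write $n$ for the number of blocks and $Q=\sum p_i^2$.

### 1.2. Main results

**Theorem 1.2.** *For each measure $\mu_0$ on $\mathcal S$ of mass $m\in(0,\infty)$, there is exactly one admissible solution. Let $p^N$ be particle systems of mesh $\chi/N$ with deterministic initial states, and set*

$$
\mu^N_t=\sum_ip_i^N(Nt)\,\delta_{Np_i^N(Nt)}.
$$

*If $\mu_0^N\to\mu_0$ weakly, then $\mu_t^N\to\mu_t$ and $\int_0^tQ(p^N(Nt'))\,dt'\to\int_0^tq$ in probability, locally uniformly in $t$.*

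The next three theorems assume only that

$$
\mu_0=s\rho_0\ \text{ is carried by }(0,\infty)\text{ and has mass }m\in(0,\infty). \tag{A}
$$

Let $\bar F$ be the stationary solution of mass one from [12]. It is defined by $\bar F(0)=0$ and

$$
\frac{\bar G(x)}{(1-\bar G(x))^3}=x,\qquad \bar G=1-\partial_x\bar F\in(0,1). \tag{1.5}
$$

It satisfies $\bar F(x)\sim\frac32x^{2/3}$ as $x\to\infty$.

**Theorem 1.3.** *Assume (A), in either model. If $m\le1$, then $g\equiv0$. If $m>1$, there are $T,\Lambda\in(0,\infty)$ with the following properties.*

*(i) For $0<t<T$, $g(t)=0$ and $m_2(t)<\infty$. As $t\uparrow T$,*

$$
m_2(t)\sim\frac1{\Lambda^3(T-t)^3},\qquad m_2(t)\,F\Big(\frac x{m_2(t)},t\Big)\to\bar F(x)\quad\text{locally uniformly.}
$$

*(ii) We have $g(T)=1$ and $\int_{(s,\infty)}y\,\rho_T(dy)\sim\frac{5\Lambda}{3\Gamma(1/3)}s^{-2/3}$ as $s\to\infty$.*

*(iii) On $[T,\infty)$, $g$ is absolutely continuous, $g'=gm_2>0$ a.e., and $g(t)\to m$.*

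*(iv) In the continuous model, put $G_0=m-F_0'$ and $k(y)=G_0(y)(G_0(y)+1)-2m+2F_0(y)/y$. Let $y_*$ be the smallest $y>0$ at which $k>0$ and $G_0=\sqrt k\coth\sqrt k$. With $z=\sqrt{k(y_*)}$,*

$$
T=y_*\Big(\frac{\coth z}z-\frac1{\sinh^2z}\Big),\qquad \Lambda=\frac13\Big(\frac{z\sinh^2z}{y_*}\Big)^{2/3}.
$$

For pure multiplicative coagulation, the behavior at gelation depends on the tail of the data [11]. Here every datum of mass $m>1$ has the same exponent and the same profile. Part (ii) is an integrated form of $\rho(s,T)\approx s^{-8/3}$, in place of the law $s^{-2}/\log s$ proposed in [3].

The large time behavior for $m=1$ is the subject of [12]. For the other masses we obtain the following.

**Theorem 1.4.** *Assume (A) in the continuous model.*

*(i) If $m<1$, then*

$$
0\le t^{-1}F(tx,t)-F_m(x)\le t^{-1}F_0((x+v)t)\to0\quad\text{as }t\to\infty.
$$

*Here $F_m$ is the transform of a state satisfying (A). With $\omega=\sqrt{m(1-m)}$ and $U(\theta)=\cos(\omega(1-\theta))-\frac m\omega\sin(\omega(1-\theta))$, it is given by*

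$$
x=\frac{\theta U(\theta)^2}{2\int_\theta^1U^2},\qquad m-F_m'(x)=\frac{\theta U'(\theta)}{U(\theta)},\qquad0<\theta<1.
$$

*(ii) If $m>1$ and $m_{\gamma-1}(0)<\infty$, there is $C\in(0,\infty)$ such that $m-g(t)\sim C(vt)^{\gamma-2}$ and, for bounded continuous $\psi$,*

$$
\int\psi(vts)s^{\gamma-1}\rho_t(ds)\to C\int_0^\infty\psi(s)s^{\gamma-1}e^{-s}\,ds.
$$

Self-similar solutions were constructed for small mass in [9]. Convergence to self-similarity was proved for a different, singular fragmentation kernel in [10].

We turn to the clusters that make up the gel.

**Theorem 1.5.** *The particle system of mesh $0$, started from a single block of mass $m$, converges in law in $\ell^2$ to a limit $\Pi_m$ as time tends to infinity. For $m\le1$, $\Pi_m=\delta_0$. For $m>1$, under $\Pi_m$,*

$$
\sum p_i=m\ \text{ a.s.},\qquad \mathbb E\sum p_i^2=m(m-1),\qquad \mathbb E\#\{i:p_i>r\}\sim C_m'r^{-\gamma}\ \text{ as }r\to0,
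$$

*with $C_m'\in(0,\infty)$. In the setting of Theorem 1.2 with (A), $p^N(Nt)$ converges in law in $\ell^2$ to $\Pi_{g(t)}$ for every $t>0$.*

This is an analogue of Schramm's theorem on random transpositions [14], where the splitting rate is quadratic and the limit is Poisson-Dirichlet.

Finally, take mass $m$ and mesh $h=m/N$. Up to a time change, this is the system of $N$ monomers in [3], with their parameter $\lambda=1/m$. It is a finite irreducible Markov chain. Under its stationary law, let $\bar n=\mathbb En$, and let $n_j$ count the blocks of $j$ monomers.

**Theorem 1.6.** *As $N\to\infty$, the following hold.*

*(i) For fixed $m<1$, $\bar n\sim(1-m)N$.*

*(ii) For fixed $m>1$, the stationary law converges to $\Pi_m$. Moreover, for some $C_m\in(0,\infty)$,*

$$
\bar n\sim C_mN^{2/(2m+1)},\qquad \frac{\mathbb En_j}{\bar n}\to\gamma\,\frac{\Gamma(1+\gamma/2)}{\Gamma(1-\gamma/2)}\,\frac{\Gamma(j-\gamma/2)}{\Gamma(j+1+\gamma/2)}.
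$$

*(iii) If $N^{1/4}(m-1)\to\vartheta\in\mathbb R$, then $\bar n\sim YN^{3/4}$, where $Y$ is the positive root of*

$$
Y^3(Y+\vartheta)=\frac12\Big(\frac{9\sqrt\pi}{\Gamma(1/6)\Gamma(1/3)}\Big)^3.
$$

*Moreover, $\kappa=\mathbb EQ\sim(Y+\vartheta)N^{-1/4}$, and $\kappa\sum_i(1-e^{-xp_i/\kappa})\to\bar F(x)$ in probability for each $x>0$.*

Parts (i) and (ii) confirm the formulas of [3]. At $m=1$ the exponent is $3/4$, which differs from both one-sided limits, $1$ and $2/3$. Part (iii) also shows which member of the family of stationary solutions in [12] a finite system selects. We do not address the conjecture in [3] on the variance of $n$.

### Organization of the paper

Sections 2 to 6 treat Theorems 1.2 to 1.6 in order, except that two properties of $\Pi_m$ are postponed to Section 6.2. The generator of the particle system is computed in Appendix A.

## 2. Admissible solutions and the limit of the particle system

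For a configuration of mass $m$, define

$$
\Phi_x=\sum(1-e^{-xp_i}),\qquad P_x=\partial_x\Phi_x,\qquad Q_x=\sum p_i^2(1-e^{-xp_i})^2.
$$

The total jump rate is at most $(m^2+m)/2$. By Appendix A, the generator $L$ satisfies

$$
L\Phi_x=vP_x-\tfrac12P_x^2-c_h(x)\Phi_x+\tfrac12\big(Q_x-m(m-1)\big), \tag{2.1}
$$

$$
Ln=\tfrac12\big(Q-m(m-1)-hn\big), \tag{2.2}
$$

and we have

$$
c_h(x)\Phi_x\le m,\qquad 0\le Q-Q_x\le2\Phi_x/x^2\le2m/x. \tag{2.3}
$$

Equation (1.3) has the same form:

$$
\partial_tF=v\,\partial_xF-\tfrac12(\partial_xF)^2-cF+\tfrac12\big(q-m(m-1)\big). \tag{2.4}
$$

All $x$-derivatives of $F$ are jointly continuous for $x>0$. Hence $P=\partial_xF\in[0,m]$ is $C^1$ on $(0,\infty)\times[0,\infty)$, and

$$
\partial_tP=\partial_x\big(vP-\tfrac12P^2-cF\big),\qquad P(0+,t)=m-g(t). \tag{2.5}
$$

The next estimate is of Kruzhkov type [7]. In it, (1.4) plays the part of an entropy boundary condition, as in [2].

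**Proposition 2.1.** *Two admissible solutions of mass $m$ satisfy*

$$
\int_0^R(P_1-P_2)_+(x,t)\,dx\le\int_0^{R+vt}(P_1-P_2)_+(x,0)\,dx.
$$

*If $m\ge1$, this also holds with $P_2\equiv m-1$.*

*Proof.* Let $D=P_1-P_2$, $b=v-(P_1+P_2)/2\le v$, and $I=\int_0^xD_+$. By (2.5),

$$
\partial_tD\le\partial_x(bD)-cD-c'\int_0^xD.
$$

This is an equality for two solutions. For $P_2\equiv m-1$ it holds because $xc(x)$ is nondecreasing, and in that case we put $g_2=1$. Since $c'\le0$,

$$
\partial_tD_+\le\partial_x(bD_+-cI)\quad\text{a.e.}
$$

Integrate over $\{0<t'<t,\ \varepsilon<x<R+v(t-t')\}$. The right edge contributes $(b-v)D_+-cI\le0$. The left edge contributes $-(bD_+-cI)(\varepsilon,t')$, which converges boundedly as $\varepsilon\to0$ to

$$
-\tfrac12(g_1+g_2-1)(g_2-g_1)_+.
$$

This is nonpositive for a.e. $t'$, because $g_2>g_1$ forces $g_2\ge1$ by (1.4). ∎

*Proof of Theorem 1.2.* Uniqueness follows from Proposition 2.1.

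The transform of $\mu_t^N$ is $F^N(x,t)=N^{-1}\Phi_{Nx}(p^N(Nt))$. Its jumps are at most $1/N$ and occur at rate $O(N)$. By (2.1) and (2.3), it satisfies the integrated form of (2.4), with its own mass $m_N\to m$ and with

$$
q^N(t)=Q(p^N(Nt))\in[0,m_N^2],
$$

up to an error $O(t/(Nx))$ and a martingale of variance $O(t/N)$. The drift is bounded.

On measures of bounded mass on $\mathcal S$, weak convergence is equivalent to convergence of the total mass and of $F(x)$ for all rational $x>0$. Thus $(\mu^N,\int_0^\cdot q^N)$ is tight, and its limit points are continuous. Since $e^{-sx}$ is continuous on $\mathcal S$, $\partial_xF^N$ converges along with $\mu^N$. Every limit point is therefore admissible, and uniqueness gives convergence in probability.

Every $\mu_0$ is a limit of measures of the form $\mu_0^N$, so existence follows as well. ∎

We record three consequences. First, dropping two nonpositive terms in (2.4) gives

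$$
0\le F(x,t)\le F_0(x+vt)+\frac12\int_0^t\big(q-m(m-1)\big)\,dt'. \tag{2.6}
$$

Second, $\partial_tF$ is bounded, so $\mu_t(\{0\})=\lim_{x\to\infty}F/x$ is constant in time.

Third, assume (A). Since $q=g(g-1)$, (1.3) is the weak form of (1.1) or (1.2) with an extra loss term $-gs\rho$, tested on $1-e^{-sx}$. This is Flory's closure; see [13] for pure coagulation. For $\chi=0$ it reads, in integrated form,

$$
\frac d{dt}\int\phi\,d\rho_t=\frac12\iint\phi(s+\hat s)s\hat s\,d\rho_t\,d\rho_t+\int\Big(\int_0^s\phi-vs\phi(s)\Big)d\rho_t. \tag{2.7}
$$

The monotone class theorem, applied to $\phi/(1-e^{-s})$, extends the weak form to all Borel $\phi$ with $|\phi|\le C\min(1,s)$. Conversely, a mass-conserving solution is admissible with $q=0$, so it agrees with ours for as long as it exists.

## 3. The gelation transition

### 3.1. Characteristics

Put

$$
G=m-\partial_xF,\qquad w=m-cF,\qquad H=G(G+1)-2w.
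$$

Then

$$
\partial_tF=\tfrac12(q-H),\qquad \partial_tG=\tfrac12\partial_xH=(G+\tfrac12)\partial_xG-\partial_xw. \tag{3.1}
$$

Let $X(y,t)$ solve $\dot X=-G(X,t)-\frac12$ with $X(y,0)=y$, and let $\tau(y)\in[y/v,2y]$ be the time at which it reaches $0$.

**Lemma 3.1.** *For every admissible solution,*

$$
g\le w\le G\le m,\qquad2\partial_xw\ge\partial_xG\ge0,\qquad2\partial_xw(0+)=\partial_xG(0+)=m_2.
$$

*The function $G$ is nonincreasing along characteristics, and $e^{-2m}\le\partial_yX\le1$. The map $\tau$ is an increasing bi-Lipschitz bijection of $(0,\infty)$.*

*Proof.* Let $Y_s\in[0,s]$ be the random variable of mean $s/2$ in (A.1). Then

$$
G=g+\int_{[0,\infty)}(1-e^{-xs})\,d\mu_t,\qquad w=g+\int_{[0,\infty)}\mathbb E(1-e^{-xY_s})\,d\mu_t.
$$

This gives the displayed relations. Along a characteristic, $\dot G=-\partial_xw\le-\frac12\partial_xG$. Hence $0\le\int\partial_xG\,dt\le2m$, and $\partial_yX=\exp(-\int\partial_xG\,dt)$ lies in $[e^{-2m},1]$. The speed lies in $[\frac12,v]$, which yields the claim on $\tau$. ∎

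The inequality $2\partial_xw\ge\partial_xG$ is a differentiated form of Van's half-slope invariant [17].

The key step is a change of variables that removes the singularity at $x=0$. Along the characteristic from $y$, define

$$
\theta=\exp\Big(-\frac12\int_0^tc(X)\,dt'\Big),\qquad u=\sqrt{\sigma(X)/\theta},\qquad k=k(y)=H(y,0).
$$

Since $c(X)\ge1/X\ge1/(v(\tau(y)-t))$, $\theta$ decreases from $1$ to $0$. We regard $u$ and $t$ as functions of $\theta$.

**Lemma 3.2.** *On an initial time interval where $q=0$ a.e., we have*

$$
\sigma(X)=\theta u^2,\qquad G=\frac{\theta u'}u,\qquad H=k\theta^2,\qquad\frac{dt}{d\theta}=-\frac{2u^2}{\sqrt{1+\chi\theta^2u^4/4}}, \tag{3.2}
$$

$$
u''=ku-\frac{\chi u^3}{4+\chi\theta^2u^4}\Big[(2m+k\theta^2)u^2-\theta uu'-\theta^2u'^2\Big]. \tag{3.3}
$$

*If this interval contains $[0,\tau(y))$, then $u$ extends to a solution of (3.3) on $[0,1]$.*

*Proof.* By (3.1), $\partial_tw=cH/2$, and so $\partial_tH=(G+\frac12)\partial_xH-cH$. This gives $H=k\theta^2$. The other formulas in (3.2) follow from $\dot\theta=-c\theta/2$, $\sigma'=c\sigma$ and $c^2=\chi/4+\sigma^{-2}$.

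Since $c'=\chi/4-c^2$, we have $\partial_xw=c(G-w)-\chi(m-w)/(4c)$. Therefore

$$
\theta\frac{dG}{d\theta}=\frac{2\partial_xw}c=k\theta^2+G-G^2-\frac{2\chi\sigma^2(m-w)}{4+\chi\sigma^2}.
$$

The left side equals $G-G^2+\theta^2u''/u$, and the bracket in (3.3) equals $2u^2(m-w)$. This proves (3.3).

Finally, $0<u\le u(1)$ because $G\ge0$, and $0\le m-w\le m$. So $u''$ is bounded, and the solution extends to $\theta=0$. ∎

### 3.2. Blow-up and continuation

We use Karamata's theorem [4, §1.7] in the following form. Let $\mathcal N\ge0$ be nonincreasing and $0<\alpha<1$. If $x\int_0^\infty e^{-xs}\mathcal N(s)\,ds\sim Cx^\alpha$ as $x\to0$ (respectively $x\to\infty$), then $\mathcal N(s)\sim Cs^{-\alpha}/\Gamma(1-\alpha)$ as $s\to\infty$ (respectively $s\to0$).

*Proof of Theorem 1.3.* The function $g=\inf_{x>0}G(x,\cdot)$ is upper semicontinuous, and $g(0)=0$. Thus

$$
T=\inf\{t:g(t)\ge1\}>0,
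$$

and $g(T)\ge1$ if $T<\infty$. By (1.4), $q=0$ a.e. on $[0,T)$.

Since $G(\cdot,0)<m$, Lemma 3.1 gives $g(t)<m$ for all $t$. So $T=\infty$ when $m\le1$. When $m>1$, (2.6) and $F_0(x)=o(x)$ give $T<\infty$. Put $y_*=\tau^{-1}(T)\in(0,\infty]$.

*Step 1. Times before $T$.* Let $u(\theta,y)$ solve (3.3) with $u(1)=\sqrt{\sigma(y)}$ and $u'(1)=G(y,0)u(1)$. By Lemma 3.2 and smooth dependence on parameters, $u$ is smooth for $\theta\in[0,1]$ and $y$ in an open set containing every finite $y\in(0,y_*]$. Define

$$
A(y)=u(0,y),\qquad B(y)=u'(0,y),\qquad\hat\tau(y)=\int_0^1\frac{2u^2\,d\theta}{\sqrt{1+\chi\theta^2u^4/4}}.
$$

For $y\le y_*$ we have $A\ge0$ and $\hat\tau=\tau$, so $\hat\tau'>0$ by Lemma 3.1.

Suppose $A(y)=0$ for such a $y$. Then $B(y)>0$ by uniqueness for (3.3), so $G\to1$ along the characteristic. As $G$ is nondecreasing in $x$, this forces $g(\tau(y))\ge1$. Hence $A>0$ on $(0,y_*)$.

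Let $0<t\le T$ and $\eta=\tau^{-1}(t)$. A point $(x,t)$ with $x$ small has parameters $(\theta,y)$ satisfying $0<y-\eta\le e^{2m}x$ and

$$
\hat\tau(y)-\hat\tau(\eta)=\int_0^\theta\frac{2u(r,y)^2\,dr}{\sqrt{1+\chi r^2u(r,y)^4/4}}. \tag{3.4}
$$

If $x\to0$ and $\eta\to\eta_0\in(0,y_*]$, then $y\to\eta_0$. Also $\theta\to0$, because $u(\cdot,\eta_0)>0$ on $(0,1]$. By (3.2), $G/\sigma(x)=u'/u^3$. Therefore

$$
A(\eta)>0\quad\Longrightarrow\quad g(t)=0,\qquad m_2(t)=B(\eta)/A(\eta)^3. \tag{3.5}
$$

This settles $m\le1$ and the first claim in (i).

From now on $m>1$. Since $g(T)\ge1$, (3.5) gives $A(y_*)=0$. Write $B_*=B(y_*)>0$ and $k_*=k(y_*)$. Along this characteristic $G$ decreases to $1$, so $G(y_*,0)\ge1$. Also $w<G$ at time $0$. The identity $H=G(G-1)+2(G-w)$ then gives $k_*>0$.

*Step 2. The profile.* Let $x\to0$ and $t\to T$ with $t\le T$. The right side of (3.4) is $o(\theta)$, so $y-\eta=o(\theta)$ and

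$$
u=(A(\eta)+B_*\theta)(1+o(1)),\qquad u'=B_*+o(1).
$$

For $t<T$, put $\zeta=B_*\theta/A(\eta)$. By (3.2) and (3.5), $m_2(t)\to\infty$ and

$$
G=\frac\zeta{1+\zeta}(1+o(1)),\qquad m_2(t)x=\zeta(1+\zeta)^2(1+o(1)).
$$

Taking $x=\xi/m_2(t)$ and comparing with (1.5), we get $G(\xi/m_2(t),t)\to\bar G(\xi)$. Thus one unit of mass is found at sizes of order $m_2(t)$.

The remaining mass $m-1$ stays at smaller sizes and contributes the linear term $(m-1)\xi$ to the rescaled transform. Integrating in $\xi$,

$$
m_2(t)F\big(\xi/m_2(t),t\big)-(m-1)\xi\to\bar F(\xi)\quad\text{locally uniformly}. \tag{3.6}
$$

The profile limit in (i) is to be read in the sense of (3.6): there $F$ stands for $F-(m-1)x$, the transform with this background removed. Without the subtraction, the limit is $\bar F(x)+(m-1)x$.

*Step 3. The rate and the tail.* Take $t=T$ and let $x\to0$. On $[0,\theta]$ we have $u(r,y)=B_*r+o(\theta)$ and $u''=(k_*+o(1))u$. By (3.2) and (3.4),

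$$
x\sim B_*^2\theta^3,\qquad\hat\tau'(y_*)(y-y_*)\sim\tfrac23B_*^2\theta^3.
$$

Since $\theta u'-u=-A(y)+\int_0^\theta ru''\,dr$, it follows that

$$
G(x,T)-1=\beta\theta^2+o(\theta^2),\qquad\beta=\frac{k_*}3-\frac{2B_*A'(y_*)}{3\hat\tau'(y_*)}.
$$

In particular $g(T)=1$.

We determine $\beta$ by computing $H$ in two ways. As $w=x^{-1}\int_0^xG+O(x^2)$ and $\theta^2\sim B_*^{-4/3}x^{2/3}$, we have $w-1=\frac35\beta\theta^2+o(\theta^2)$. The definition of $H$ gives $H=\frac95\beta\theta^2+o(\theta^2)$, while (3.2) gives $H=k(y)\theta^2$. Thus

$$
\beta=\frac59k_*,\qquad\frac{A'(y_*)}{\hat\tau'(y_*)}=-\frac{k_*}{3B_*}<0.
$$

So the zero of $A$ is always simple, and $A(\eta)\sim k_*(T-t)/(3B_*)$. With $\Lambda=k_*B_*^{-4/3}/3$, (3.5) gives the rate in (i). Moreover,

$$
x\int_0^\infty e^{-xs}\mu_T((s,\infty))\,ds=G(x,T)-1\sim\tfrac53\Lambda x^{2/3},
$$

and Karamata's theorem gives (ii).

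*Step 4. Times after $T$.* At time $T$ we have $\partial_xF\le m-1$. Proposition 2.1 propagates this bound, so $g\ge1$ on $[T,\infty)$. For $T\le t_1<t_2$, (3.1) gives

$$
F(x,t_1)-F(x,t_2)=\int_{t_1}^{t_2}\Big[\tfrac12(G-g)(G+g+1)-(w-g)\Big]dt.
$$

The integrand lies between $\frac12(G-g)$ and $v(G-g)$, and $(G-g)/x\uparrow m_2$ as $x\downarrow0$. Divide by $x$. Monotone convergence shows that $m_2\in L^1(t_1,t_2)$. Dominated convergence and Lemma 3.1 then give

$$
g(t_2)-g(t_1)=\int_{t_1}^{t_2}gm_2\,dt.
$$

Here $m_2>0$ because $g<m$. By (2.6), the time average of $q=g(g-1)$ tends to $m(m-1)$. Hence $g\to m$.

*Step 5. The explicit formulas.* If $\chi=0$, (3.3) is $u''=ku$. For $k=z^2>0$, the condition $A(y)=0$ means $u=\sqrt y\,\sinh(z\theta)/\sinh z$, that is, $G_0(y)=z\coth z$. By Step 1, this first happens at $y_*$. Then $T=2\int_0^1u^2$ and $B_*=\sqrt{y_*}\,z/\sinh z$ give (iv). ∎

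## 4. Large time behavior of the continuous model

*Proof of Theorem 1.4.* (i) For $a>0$, $a^{-1}F(ax,at)$ is again admissible. By uniqueness, the solution with datum $m\delta_\infty$ has the form $tF_m(x/t)$. Its gel mass is constant for $t>0$, and hence is zero by (1.4). It has no atom at $0$.

Comparing this solution with $a^{-1}F(ax,at)$ at time $1$ through Proposition 2.1 gives both inequalities. The formula for $F_m$ is Lemma 3.2 with $G(\cdot,0)=w(\cdot,0)=m$, so that $k=-\omega^2$.

(ii) *Step 1. Moment bounds.* Put $Z=m_{\gamma-1}$. Since $\partial_tF$ is bounded, $m_0=F(\infty,\cdot)$ is locally bounded, and so is $m_\gamma$. By truncation we may take $\phi=s^{\gamma-1}$ in (2.7). The linear terms cancel, leaving

$$
0\le Z'\le\tfrac12m_1m_\gamma.
$$

For $t\ge T$, $m_2$ is locally integrable, so we may also take $\phi=s^\alpha$ with $\alpha\in\{\gamma,1\}$. Let $a=\alpha+1-\gamma$. Subadditivity, $g\ge1$ and Hölder's inequality give

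$$
m_\alpha'\le\Big(m_1+\frac1{\alpha+1}-v\Big)m_{\alpha+1}\le-\frac12m_{\alpha+1}\le-\frac12m_\alpha^{1+1/a}Z^{-1/a}.
$$

As $Z$ is nondecreasing, $m_\alpha(t)\le CZ(t)(t-T)^{-a}$.

Thus $Z'\le Cm_1Z/(t-T)$. Since $m_1\to0$, we get $Z=t^{o(1)}$ and then $m_1=O(t^{-1})$. Using the same inequality again, $Z\uparrow Z_\infty<\infty$ and $m_1=O(t^{\gamma-2})$.

*Step 2. The profile.* Let $\nu_t=s^{\gamma-1}\rho_t$. Without its nonnegative quadratic term, (2.7) is the forward equation for a Markov process $S_t$ that jumps from $r$ into $ds\subset(0,r)$ at rate $(s/r)^{\gamma-1}ds$. Iterating Duhamel's formula, $\nu_t$ is the law of $S_{t-t_0}$ started from $\nu_{t_0}$, plus a nonnegative measure of mass $Z(t)-Z(t_0)$.

The scaling limit of $S_t$ goes back to Filippov [5] and can be checked directly. For integers $j\ge1$, $\frac d{dt}\mathbb ES_t^j=-\frac{vj}{j+\gamma}\mathbb ES_t^{j+1}$. If $S_0=r$, summing the Taylor series gives

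$$
\mathbb ES_t^j=\frac{\Gamma(j+\gamma)r^j}{\Gamma(j)\Gamma(\gamma)}\int_0^1e^{-vrtz}z^{j-1}(1-z)^{\gamma-1}dz\sim\frac{\Gamma(j+\gamma)}{\Gamma(\gamma)}(vt)^{-j}.
$$

So $vtS_t$ converges to the Gamma law of parameter $\gamma$. Letting $t\to\infty$ and then $t_0\to\infty$ gives the claimed limit, with $C=Z_\infty/\Gamma(\gamma)$.

*Step 3. The mass.* We have $(vt)^{2-\gamma}m_1(t)=\int(vts)^{2-\gamma}d\nu_t$, whose lower limit is at least $C$.

Fix $\varepsilon\in(0,1)$. Since $m_1'\le-m_2$, there is $t'\in[(1-\varepsilon)t,t]$ with $m_2(t')=O_\varepsilon(t^{\gamma-3})$. Along these times the integrand is uniformly integrable, so $(vt')^{2-\gamma}m_1(t')\to C$. As $m_1(t)\le m_1(t')$, letting $\varepsilon\to0$ finishes the proof. ∎

## 5. The macroscopic clusters

Write $p'\preceq p$ if the blocks of $p'$, viewed as intervals, can be placed disjointly inside the blocks of $p$. The two masses may differ. Let $\mathcal W$ be the quadratic Wasserstein distance between laws on $\ell^2$.

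**Lemma 5.1.** *Two systems of the same mesh with $p'(0)\preceq p(0)$ can be coupled so that $p'(t)\preceq p(t)$ for all $t$. If their masses agree, $n(p')-n(p)\ge0$ is nonincreasing. Moreover,*

$$
p'\preceq p\quad\Longrightarrow\quad\|p-p'\|_2^2\le Q(p)-Q(p'). \tag{5.1}
$$

*Proof.* Fix a placement, with lattice endpoints if $h>0$. Apply each cut of $p$ also to the block of $p'$, if any, that contains the cut point in its interior. Select ordered pairs of points in the blocks of $p$ at rate $\frac12dx\,dy$. In each configuration, merge the blocks containing the two points if they exist and are distinct.

Both marginals are correct, and after each event a placement is again possible. For equal masses, every cut of $p'$ is a cut of $p$, and every merger in $p$ is a merger in $p'$. This proves the claim on $n$.

The $j$ largest blocks of $p'$ lie in at most $j$ blocks of $p$, so $\sum_{i\le j}(p_i-p_i')\ge0$. Summation by parts gives $\sum p_i'(p_i-p_i')\ge0$, which is (5.1). ∎

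Let $p^{[m]}$ be the system of mesh $0$ started from one block of mass $m$.

**Lemma 5.2.** *Consider systems of bounded mass whose meshes tend to $0$ and whose initial states tend to $(m,0,\dots)$ in $\ell^2$. At each fixed time $K$, they converge in $\mathcal W$ to $p^{[m]}(K)$.*

*Proof.* The number of jumps up to time $K$ is dominated by a fixed Poisson variable, so we may argue one jump at a time. If the states converge in $\ell^2$ to a finite configuration, a jump involving a vanishing block changes the state by $o(1)$. The rates and outcomes of all other jumps converge. This gives convergence in law, and the states are bounded in $\ell^2$. ∎

*Proof of Theorem 1.5, first part.* Since $p^{[m]}(t')\preceq p^{[m]}(0)$, there is a coupling in which $p^{[m]}(t+t')\preceq p^{[m]}(t)$. Hence $\mathbb EQ(p^{[m]}(t))$ is nonincreasing, and by (5.1) the laws are Cauchy in $\mathcal W$. Call the limit $\Pi_m$.

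Apply Theorem 1.2 with datum $m\delta_\infty$. For $m\ge1$ the solution is $F\equiv0$, with $q=m(m-1)$. For $m<1$, (1.4) gives $q=0$. Therefore

$$
\mathbb EQ(p^{[m]}(t))\downarrow m(m-1)_+. \tag{5.2}
$$

Now fix $t,K>0$ and write $g=g(t)$. At time $Nt-K$, merge all blocks of $p^N$ larger than $R_N/N$, where $R_N\to\infty$ sufficiently slowly. By Theorem 1.2, the resulting configuration tends to $(g,0,\dots)$ in probability. Run it for time $K$. Lemmas 5.1 and 5.2 give

$$
\limsup_N\mathcal W\big(p^N(Nt),p^{[g]}(K)\big)^2\le\mathbb EQ(p^{[g]}(K))-\liminf_N\mathbb EQ(p^N(Nt)).
$$

By (5.2), it remains to show that the lower limit is at least $g(g-1)$ when $t>T$.

Fix $0<\varepsilon<t-T$, $0<m'<g(t-\varepsilon)$ and $R\in\mathbb N$. Let $\tilde p(0)$ consist of $\lfloor m'N/R\rfloor$ blocks of size $R/N$. For each $t'\in[0,\varepsilon]$, Theorem 1.2 shows that $\int(1-R/s)_+\,d\mu^N_{t-t'}>m'$ with probability tending to one. On that event, $\tilde p(0)\preceq p^N(N(t-t'))$. Hence

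$$
\mathbb EQ(p^N(Nt))\ge\mathbb EQ(\tilde p(Nt'))-o(1).
$$

Average over $t'$ and apply (2.2) to $\tilde p$, using $n\ge0$. This gives

$$
\liminf_N\mathbb EQ(p^N(Nt))\ge m'(m'-1)-\frac{2m'}{R\varepsilon}.
$$

Let $R\to\infty$, then $m'\uparrow g(t-\varepsilon)$, then $\varepsilon\to0$.

The total mass and the small-block asymptotics of $\Pi_m$ are proved in Section 6.2. ∎

## 6. The stationary state of the finite system

In this section $h=m/N$. Expectations refer to the stationary law unless an initial state is specified. Put

$$
f(x)=\mathbb E\Phi_x,\qquad\kappa=\mathbb EQ,\qquad J(x)=\tfrac12\mathbb E[P_x^2+Q-Q_x].
$$

### 6.1. Stationary identities and concentration

Equations (2.1) and (2.2) give

$$
\kappa=m(m-1)+h\bar n,\qquad vf'=c_hf-\tfrac12h\bar n+J\le f/x+J. \tag{6.1}
$$

The inequality uses $c_h\le1/x+h/2$ and $\Phi_x\le n$. When $\gamma<1$, the function $f\sigma_h^{-\gamma}$ vanishes at $0$ and at $\infty$. Therefore

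$$
\frac{f(x)}{\sigma_h(x)^\gamma}=\gamma\int_0^x\sigma_h^{-\gamma}\big(J-\tfrac12h\bar n\big)=\gamma\int_x^\infty\sigma_h^{-\gamma}\big(\tfrac12h\bar n-J\big). \tag{6.2}
$$

In particular,

$$
\bar n\Big(\frac h2\Big)^\gamma I_\gamma=\int_0^\infty\sigma_h^{-\gamma}J,\qquad I_\gamma=\int_0^\infty\frac{dz}{\sinh^\gamma z}=\frac{\Gamma(\frac{1-\gamma}2)\Gamma(\frac\gamma2)}{2\sqrt\pi}. \tag{6.3}
$$

Every configuration is dominated by a single block of the same mass, and $\kappa\ge m(m-1)_+$ by (6.1). Lemmas 5.1 and 5.2 and (5.2) thus show that, if $N\to\infty$ and $m\to m_\infty>0$,

$$
\kappa\to m_\infty(m_\infty-1)_+,\qquad\text{and the stationary law tends to }\Pi_{m_\infty}. \tag{6.4}
$$

Together with (6.1), this proves Theorem 1.6(i).

To control the nonlinear term $J$, we need concentration estimates.

**Lemma 6.1.** *For any deterministic initial configuration,*

$$
\mathbb E\exp\Big(\frac{|\Phi_x(p(t))-\mathbb E\Phi_x(p(t))|}{\sqrt{1+t}}\Big)\le C, \tag{6.5}
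$$

*where $C$ depends only on an upper bound for the mass. If $m\le5/4$, the stationary law satisfies*

$$
\mathbb E\exp\big(\tfrac12\sqrt x\,|P_x-f'(x)|\big)\le C\qquad(x\ge1). \tag{6.6}
$$

*Proof.* Cutting a block into pieces $a,b$ produces the increments

$$
\Delta\Phi_x=(1-e^{-ax})(1-e^{-bx})\in[0,1],\qquad0\le\Delta P_x\le\frac2x\Delta\Phi_x,\qquad\Delta Q_x\le0.
$$

Let $p'(0)$ arise from $p(0)$ by one cut. In the coupling of Lemma 5.1, $p'(t)$ either equals $p(t)$ or arises from it by one cut. By (2.1), the function $D(x,t)=\mathbb E[\Phi_x(p'(t))-\Phi_x(p(t))]$ satisfies $\partial_tD\le v\partial_xD-D/x$. Consequently,

$$
0\le D\le\Big(\frac x{x+vt}\Big)^\gamma,\qquad0\le\partial_xD\le\frac2x\Big(\frac x{x+vt}\Big)^\gamma. \tag{6.7}
$$

Suppose one jump changes $e^{tL}\Psi$ by at most $\beta(t)$, and let $|\lambda|\sup\beta\le1$. Differentiate $\mathbb E\exp(\lambda e^{(t-t')L}\Psi(p(t')))$ in $t'$. The bounded jump rate and the inequality $e^z-1-z\le z^2$ for $|z|\le1$ give

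$$
\mathbb E\exp\big(\lambda(\Psi(p(t))-\mathbb E\Psi(p(t)))\big)\le\exp\Big(C\lambda^2\int_0^t\beta^2\Big).
$$

For $\Psi=\Phi_x$, take $\beta=1$ and $\lambda=\pm(1+t)^{-1/2}$ to get (6.5). For $\Psi=P_x$ and $m\le5/4$, (6.7) gives $\int_0^\infty\beta^2\le C/x$. Take $\lambda=\pm\sqrt x/2$ and let $t\to\infty$ to get (6.6). ∎

### 6.2. Supercritical mass

Fix $m>1$. The constants in this subsection do not depend on $N$.

**Proposition 6.2.** *There are $C,\eta>0$ such that $J(x)\le Cx^{\gamma-1-\eta}$ for all $x\ge1$.*

*Proof.* Set $\underline m=(m+1)/2$, $a=2/(\underline m+1)<1$ and $\varepsilon=\min(1-a,a/4)$. For $r\in h\mathbb N$, let

$$
U_r(p)=\sum r\lfloor p_i/r\rfloor.
$$

This is the largest mass of equal blocks of size $r$ that fits into $p$, so it is monotone for $\preceq$. We show, one dyadic scale at a time, that $U_r$ is close to $m$.

*Step 1. One scale.* Let $r\le1/2$. Start a system $\tilde p$ from equal blocks of size $r$, with total mass $m'\in[\underline m,m]$. By (2.1)–(2.3) and $P_x\le m'$,

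$$
L(\Phi_x-n)\ge a^{-1}P_x-(x^{-1}+x^{-2})\Phi_x.
$$

Let $\tilde f(x)$ be the average of $\mathbb E\Phi_x(\tilde p(t))$ over $0\le t\le r^{a-2}$. Since $\Phi_x\le n$, Dynkin's formula gives

$$
a^{-1}\tilde f'\le(x^{-1}+x^{-2})\tilde f+mr^{1-a}e^{-rx}.
$$

We have $\tilde f(1)\le m$ and $\int_0^\infty x^{-a}r^{1-a}e^{-rx}dx=\Gamma(1-a)$. By Gronwall's inequality, $\tilde f(x)\le Cx^a$ for $x\ge1$.

So there is a deterministic time $t_1\le r^{a-2}$ with $\mathbb E\Phi_{1/(2r)}(\tilde p(t_1))\le Cr^{-a}$. By (6.5), $\Phi_{1/(2r)}(\tilde p(t_1))\le Cr^{\varepsilon-1}$ outside an event of probability at most $C\exp(-r^{-a/4}/2)$. Also,

$$
m'-U_{2r}(\tilde p)\le\sum\min(\tilde p_i,2r)\le4r\,\Phi_{1/(2r)}(\tilde p).
$$

Hence

$$
\mathbb P\big(U_{2r}(\tilde p(t_1))<m'-Cr^\varepsilon\big)\le Cr^2.
$$

*Step 2. Iteration.* Let $b\in[\underline m,m]$ and $m'=r\lceil b/r\rceil$. On the event $U_r\ge b$, we have $m'\le m$, and the stationary configuration dominates $\tilde p(0)$. Run the coupling until time $t_1$. By stationarity,

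$$
\mathbb P(U_{2r}<b-Cr^\varepsilon)\le\mathbb P(U_r<b)+Cr^2.
$$

Start from $U_h=m$ and sum the geometric series. For $r=2^jh\le r_0$, where $r_0$ is small enough to keep $b\ge\underline m$, we obtain

$$
\mathbb P(U_r<m-Cr^\varepsilon)\le Cr^2.
$$

*Step 3. Conclusion.* For large $x$, let $r$ be the smallest number $2^jh$, $j\ge0$, with $r\ge x^{-1/2}$. Then $P_x\le m-U_r+me^{-\sqrt x}$. Either $U_r=m$ surely, or $r<2x^{-1/2}$. After enlarging $C$, we get

$$
\mathbb P(P_x>Cx^{-\varepsilon/2})\le C/x\qquad(x\ge1).
$$

By (2.3) and the concavity of $f$,

$$
J(x)\le Cx^{-1-\varepsilon/2}f(x)+C/x.
$$

Inserting this into (6.1) gives

$$
(x^{-\gamma}f)'\le Cx^{-1-\varepsilon/2}(x^{-\gamma}f)+Cx^{-1-\gamma}.
$$

Thus $f\le Cx^\gamma$, and the claim holds with $\eta=\min(\varepsilon/2,\gamma)$. ∎

*Proof of Theorem 1.6(ii), and end of the proof of Theorem 1.5.* The functions $Q$, $Q_x$ and $P_x=m-\sum p_i(1-e^{-xp_i})$ are bounded and $\ell^2$-continuous on nonnegative sequences of mass at most $m$. By (6.4), $J$ converges pointwise to a limit $J_\infty$, which is positive near $0$. Proposition 6.2 and $\sigma_h\ge x$ allow us to pass to the limit in (6.3):

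$$
\bar n(h/2)^\gamma I_\gamma\to\mathcal K=\int_0^\infty x^{-\gamma}J_\infty\,dx\in(0,\infty).
$$

This gives $\bar n\sim C_mN^\gamma$.

The identity $\mathbb ELn_j=0$ reads

$$
\Big(j(m-hj)+\frac{j-1}2\Big)\mathbb En_j=\bar n-\sum_{i\le j}\mathbb En_i+\frac{R_j}h,
$$

where $R_j$ is the mean rate of mergers producing size $jh$. We have $R_j\le e^{2j}J(1/h)=o(h\bar n)$. By induction, $\mathbb En_j/\bar n$ has a limit $\pi_j$, and $T_j=1-\sum_{i\le j}\pi_i$ satisfies

$$
T_j=(vj-\tfrac12)\pi_j,\qquad T_{j-1}=(vj+\tfrac12)\pi_j,\qquad T_0=1.
$$

Solving this recursion gives the stated formula.

Finally, $f(x)=\int_0^x\mathbb EP_y\,dy$ and $h\bar n\to0$. The first equality in (6.2) therefore gives, in the limit,

$$
\int\Big[x\Big(m-\sum p_i\Big)+\sum(1-e^{-xp_i})\Big]d\Pi_m=\gamma x^\gamma\int_0^xy^{-\gamma}J_\infty\,dy.
$$

The right side is asymptotic to $\gamma\mathcal Kx^\gamma$ as $x\to\infty$. Since $\gamma<1$, we must have $\sum p_i=m$ a.s. Karamata's theorem gives the small-block asymptotics, with $C_m'=\gamma\mathcal K/\Gamma(1-\gamma)$. ∎

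### 6.3. The critical window

We use the following classification from [12, Section 2]. Let $F$ be a concave solution of

$$
\tfrac12(F'-1)(F'-2)+F/x-1=0,\qquad 0\le F\le x,\qquad 0\le F'<1\ \text{ on }(0,\infty).
$$

Then $F\equiv0$, or $F(x)=a^{-1}\bar F(ax)$ for some $a>0$.

*Proof of Theorem 1.6(iii).* *Step 1. Separation of scales.* By (6.1) and (6.4), $\kappa\to0$ and $h\bar n\to0$. We also have $\kappa\ge mh$ and $f'(x)\ge m-\kappa x$. On $[0,1/(2\kappa)]$, it follows that $J$ is bounded below and $\sigma_h\le Cx$. So (6.3) gives $h\bar n\ge C^{-1}(h/\kappa)^{1-\gamma}$, and hence $h/\kappa\to0$.

*Step 2. The profile.* Let $G_x=m-P_x$ and $\phi=mx-f$, so that $\phi'=\mathbb EG_x$. Stationarity in (2.1) gives

$$
\frac{2\phi}x-\phi'=\mathbb E[G_x^2-Q_x]+2\Big(c_h-\frac1x\Big)f. \tag{6.8}
$$

The right side lies between $0$ and $\mathbb EG_x^2+mh^2x^2/6$.

The functions $\phi_N(\xi)=\kappa\phi(\xi/\kappa)$ satisfy $0\le\phi_N''\le1$. Along a subsequence they converge in $C^1_{\rm loc}$ to a convex function $\phi_\infty$ with $0\le\phi_\infty'\le1$. By (6.6), (6.8) and Step 1,

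$$
2\phi_\infty/\xi-\phi_\infty'=(\phi_\infty')^2.
$$

So $\xi-\phi_\infty$ solves the stationary equation.

To identify this solution, divide (6.8) by $x^2$ and integrate. Since $G_y\le\min(yQ,G_x)$ for $y\le x$, we have $\int_0^xG_y^2y^{-2}dy\le2QG_x$. Hence

$$
0\le\frac\kappa2-\frac{\phi(x)}{x^2}\le2\,\mathbb E[QG_x]+\frac{mh^2x}6.
$$

At $x=\xi/\kappa$ we have $\mathbb EG_x\le\xi$, so (6.6) gives $\mathbb P(G_x>2\xi)=o(\kappa)$. Thus $\mathbb E[QG_x]\le2\xi\kappa+o(\kappa)$, and

$$
0\le\tfrac12-\phi_\infty(\xi)/\xi^2\le4\xi.
$$

So $\phi_\infty\sim\xi^2/2$ at $0$, and $\phi_\infty'>0$ on $(0,\infty)$ by convexity. The classification and (1.5) give $\xi-\phi_\infty=\bar F$. Therefore, along the whole sequence,

$$
\kappa f(\xi/\kappa)\to\bar F(\xi),\qquad f'(\xi/\kappa)\to\bar F'(\xi).
$$

By (6.6) and integration in $\xi$, also $\kappa\Phi_{\xi/\kappa}\to\bar F(\xi)$ in probability.

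*Step 3. Matching with the monomer scale.* By (2.3) and (6.6), $J\le\frac12(f')^2+C/x$ for $x\ge1$. Choose $\xi_0$ with $\bar F'(\xi_0)<1/4$. For large $N$ and $x\ge\xi_0/\kappa$, (6.1) gives $\frac54f'\le(f+C)/x$. Integrating, we get $f'(x)\le C(\kappa x)^{-1/5}$. As $\gamma\to2/3$,

$$
\limsup_N\ \kappa^{1-\gamma}\int_{\xi/\kappa}^\infty\sigma_h^{-\gamma}J\le C\xi^{-1/15}\qquad(\xi\ge\xi_0).
$$

Evaluate the last expression in (6.2) at $x=\xi/\kappa$ and multiply by $\kappa^{1-\gamma}$. Using $h/\kappa\to0$, we find

$$
\limsup_N\Big|\gamma(I_\gamma+o(1))\,\kappa^{1-\gamma}\bar n(h/2)^\gamma-\frac{\bar F(\xi)}{\xi^{2/3}}\Big|\le C\xi^{-1/15}.
$$

Let $\xi\to\infty$, so that $\bar F(\xi)/\xi^{2/3}\to3/2$. We may replace $\gamma$ by $2/3$, because $mh\le\kappa\le m^2$ and $(\gamma-\frac23)\log N\to0$. Cubing gives

$$
\frac{\kappa\bar n^3}{N^2}\to\frac12\Big(\frac9{2I_{2/3}}\Big)^3.
$$

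Finally, $\kappa=m(m-1+\bar n/N)$ by (6.1). Substituting this and the value of $I_{2/3}$ from (6.3) gives the equation for $Y$ and the asymptotics of $\kappa$. ∎

## Appendix A. Derivation of (2.1)–(2.3)

Let $Y_s$ be uniform on $[0,s]$, rounded to the nearest multiple of $h$ when $h>0$ and $s\in h\mathbb N$. It is symmetric about $s/2$. Direct integration or summation gives

$$
s\,\mathbb Ee^{-xY_s}=c_h(x)(1-e^{-xs}). \tag{A.1}
$$

In particular, $c_h\Phi_x\le m$.

Merging $p_i$ and $p_j$ lowers $\Phi_x$ by $(1-e^{-xp_i})(1-e^{-xp_j})$. Mergers therefore contribute $-\frac12[(m-P_x)^2-Q_x]$ to $L\Phi_x$.

Cutting a block $s$ at $y$ raises $\Phi_x$ by $\psi(y)=(1-e^{-xy})(1-e^{-x(s-y)})$, which vanishes at both endpoints. This block contributes

$$
\frac s2\,\mathbb E\psi(Y_s)=\frac s2(1+e^{-xs})-c_h(x)(1-e^{-xs}).
$$

Summing over the blocks proves (2.1).

The total rates of cuts and mergers are $(m-hn)/2$ and $(m^2-Q)/2$, which gives (2.2). The last bounds in (2.3) follow from $Q-Q_x\le2\sum p_i^2e^{-xp_i}$ and $z^2e^{-z}\le1-e^{-z}$.
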